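\documentclass[a4paper,leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Problem}{Problem}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]

\title{Sasano's Painlev\'e system of type $D_5^{(1)}$\\
and an alternating sum of five squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that Sasano's four-dimensional coupled Painlev\'e V
system has extended affine Weyl group symmetry of type $D_5^{(1)}$. After an
affine change of variables its Hamiltonian is an alternating sum of five
squares, and the reflection symmetries come from factoring a difference of
two squares. In the same variables we prove the holomorphy characterization
of the system by hand.
\end{abstract}

\section{Introduction}

The fifth Painlev\'e equation has the affine Weyl group of type
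$A_3^{(1)}=D_3^{(1)}$ as a group of B\"acklund transformations. Its higher
order analogues of type $A$ are due to Noumi and Yamada \cite{NY1}, and those
of type $D$ to Sasano (see \cite{S1,S2,SY}). The four-dimensional system of
type $D_5^{(1)}$ is
\begin{equation}\label{sys}
\frac{dx}{dt}=\frac{\partial H}{\partial y},\quad
\frac{dy}{dt}=-\frac{\partial H}{\partial x},\quad
\frac{dz}{dt}=\frac{\partial H}{\partial w},\quad
\frac{dw}{dt}=-\frac{\partial H}{\partial z},
\end{equation}
where, with the quartic terms collected in the first line,
\begin{align}\label{H}
\begin{split}
tH={}&x(x-1)y(y+t)+z(z-1)w(w+2y+t)\\
&-(2\alpha_2+2\alpha_3+\alpha_4+\alpha_5)xy+(\alpha_2+\alpha_5)y+\alpha_1tx\\
&-(\alpha_4+\alpha_5)zw+\alpha_5w+\alpha_3tz+2\alpha_3yz.
\end{split}
\end{align}
The complex parameters are normalized by
$$
\alpha_0+\alpha_1+2\alpha_2+2\alpha_3+\alpha_4+\alpha_5=1.
$$

The main theorem of \cite{S2} lists ten symmetries of this system, which
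generate the extended affine Weyl group. No proof is printed there. One can
check the theorem by substituting generators into the four equations and then
testing the relations, but this leaves the following problem.

\begin{Problem}
Write the system \eqref{sys} in a form from which its symmetries can be read off.
\end{Problem}

The Coxeter relations among the reflections are an instance of a general
theorem of Noumi and Yamada \cite{NY2}, which does not concern the
differential equations. For the systems of type $D_{2n+2}^{(1)}$, Fuji and
Suzuki \cite{FS} derived both the equations and the reflections from a
Drinfeld--Sokolov hierarchy. Lax pairs for the four-dimensional Sasano
systems are given in \cite{KNS}.

Our answer needs no linear problem. We show that, up to a function of $t$,
$$
tH=\sum_{j=1}^5(-1)^j(u_{j-1}u_j-\theta_j)^2,
$$
where the $u_j$ are affine functions of $x,y,z,w,t$ and the $\theta_j$ are
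the usual coordinates for the root system $D_5$. One factorization then treats
four reflections at once. The other generators are obtained by changing signs
and by reading the sum backwards.

We have not seen this expression for $H$ in the literature, but the structure
it exhibits is known in another setting. In the variables $u_j$ a reflection
is a flip across one square for the lattice potential KdV equation, called H1
in \cite{ABS}. The invariance of the alternating sum under a flip is in essence
one of the three-point conservation laws of Rasin and Hydon \cite{RH}. The use
of such local moves on a chain as B\"acklund transformations of Painlev\'e
equations goes back to Adler \cite{A}.

Sections 2 and 3 contain the statements, all of which are Sasano's. Section 4
is the complete proof of the main theorem. Section 5, on which that proof does
not depend, treats the holomorphy characterization and the confluence to type
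$B_4^{(1)}$. The remaining results of \cite{S2} are not discussed.

\section{Main results for the system of type $D_5^{(1)}$}

The Dynkin diagram of type $D_5^{(1)}$ has vertices $0,\dots,5$ and edges
$02,12,23,34,35$. Its Weyl group $W(D_5^{(1)})$ is presented by six
involutions, which satisfy the braid relation along each edge and commute
otherwise. The automorphism group $\Pi$ of the diagram is dihedral of order $8$.

\begin{Theorem}[{\cite[Theorem 2.1]{S2}}]\label{main}
The following table, which gives the images of $(x,y,z,w,t)$ and of
$(\alpha_0,\dots,\alpha_5)$, defines B\"acklund transformations of the system
\eqref{sys}{\rm:}
{\small
$$
\renewcommand{\arraystretch}{1.35}
\begin{array}{|c|l|l|}\hline
s_0&(x+\frac{\alpha_0}{y+t},y,z,w,t)
 &(-\alpha_0,\alpha_1,\alpha_2+\alpha_0,\alpha_3,\alpha_4,\alpha_5)\\
s_1&(x+\frac{\alpha_1}{y},y,z,w,t)
 &(\alpha_0,-\alpha_1,\alpha_2+\alpha_1,\alpha_3,\alpha_4,\alpha_5)\\
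s_2&(x,y-\frac{\alpha_2}{x-z},z,w+\frac{\alpha_2}{x-z},t)
 &(\alpha_0+\alpha_2,\alpha_1+\alpha_2,-\alpha_2,\alpha_3+\alpha_2,\alpha_4,\alpha_5)\\
s_3&(x,y,z+\frac{\alpha_3}{w},w,t)
 &(\alpha_0,\alpha_1,\alpha_2+\alpha_3,-\alpha_3,\alpha_4+\alpha_3,\alpha_5+\alpha_3)\\
s_4&(x,y,z,w-\frac{\alpha_4}{z-1},t)
 &(\alpha_0,\alpha_1,\alpha_2,\alpha_3+\alpha_4,-\alpha_4,\alpha_5)\\
s_5&(x,y,z,w-\frac{\alpha_5}{z},t)
 &(\alpha_0,\alpha_1,\alpha_2,\alpha_3+\alpha_5,\alpha_4,-\alpha_5)\\ \hline
\pi_1&(1-x,-y-t,1-z,-w,t)
 &(\alpha_1,\alpha_0,\alpha_2,\alpha_3,\alpha_5,\alpha_4)\\
\pi_2&(\frac{y+w+t}{t},t(1-z),\frac{y+t}{t},t(z-x),-t)
 &(\alpha_5,\alpha_4,\alpha_3,\alpha_2,\alpha_1,\alpha_0)\\
\pi_3&(1-x,-y,1-z,-w,-t)
 &(\alpha_0,\alpha_1,\alpha_2,\alpha_3,\alpha_5,\alpha_4)\\
\pi_4&(x,y+t,z,w,-t)
 &(\alpha_1,\alpha_0,\alpha_2,\alpha_3,\alpha_4,\alpha_5)\\ \hline
\end{array}
$$}
They generate the extended affine Weyl group $W(D_5^{(1)})\rtimes\Pi$, with
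the $s_i$ as simple reflections and the $\pi_i$ as diagram automorphisms.
\end{Theorem}

\begin{Theorem}[{\cite[Theorem 2.2]{S2}}]\label{hol}
Fix any normalized parameters. Then \eqref{sys} is the unique Hamiltonian
system with Hamiltonian in $\mathbb C(t)[x,y,z,w]$ such that

$(A1)$ the Hamiltonian has degree at most $6$ in $x,y,z,w$;

$(A2)$ the system also has a polynomial Hamiltonian in each of the charts
\begin{align*}
r_0&:\ \bigl(1/x,\ -((y+t)x+\alpha_0)x,\ z,\ w\bigr),\\
r_1&:\ \bigl(1/x,\ -(yx+\alpha_1)x,\ z,\ w\bigr),\\
r_2&:\ \bigl(-((x-z)y-\alpha_2)y,\ 1/y,\ z,\ w+y\bigr),\\
r_3&:\ \bigl(x,\ y,\ 1/z,\ -(wz+\alpha_3)z\bigr),\\
r_4&:\ \bigl(x,\ y,\ -((z-1)w-\alpha_4)w,\ 1/w\bigr),\\
r_5&:\ \bigl(x,\ y,\ -(zw-\alpha_5)w,\ 1/w\bigr).
\end{align*}
\end{Theorem}

In \cite{S2} condition $(A1)$ is printed as an equality. It has to be read as
a bound, since \eqref{H} has degree $4$.

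\section{The system of type $B_4^{(1)}$}

\begin{Theorem}[{\cite[Theorems 3.3 and 3.4]{S2}}]\label{conf}
In \eqref{sys} put
\begin{gather*}
\alpha_i=A_i\ \ (0\le i\le3),\quad \alpha_4=2A_4-\varepsilon^{-1},\quad
\alpha_5=\varepsilon^{-1},\\
t=-\varepsilon T,\quad x=1+\frac{X}{\varepsilon T},\quad y=\varepsilon TY,\quad
z=1+\frac{Z}{\varepsilon T},\quad w=\varepsilon TW.
\end{gather*}
The limit as $\varepsilon\to0$ is the coupled Painlev\'e III system whose
Hamiltonian $H_B$ is given by
\begin{align}\label{HB}
\begin{split}
TH_B={}&X^2Y(Y-1)+(A_0+A_1)XY-A_1X+TY\\
&+Z^2W(W-1)+(1-2A_4)ZW-A_3Z+TW\\
&+2YZ(ZW+A_3).
\end{split}
\end{align}
The transformations $s_0,s_1,s_2,s_3,s_4s_5$ tend to B\"acklund
transformations of this system which generate $W(B_4^{(1)})$.
\end{Theorem}

\section{Proof of Theorem \ref{main}}

We regard the transformations as automorphisms of the field of rational
functions in the variables and parameters. The differential $d$ treats the
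parameters as constants, and $\equiv$ denotes equality up to a function of $t$
and the parameters. The solutions of \eqref{sys} are the integral curves of the
kernel of
$$
\Omega=dx\wedge dy+dz\wedge dw+d(tH)\wedge\ell,\qquad \ell=dt/t.
$$
So a transformation in the table maps solutions to solutions if it fixes $\Omega$.

\medskip\noindent{\it Step 1: the five squares.}
Define $u_0,\dots,u_5$ and $\theta_1,\dots,\theta_5$ by
\begin{gather*}
(u_0,\dots,u_5)=\left(\tfrac t2,\ x-\tfrac12,\ y+\tfrac t2,\ z-\tfrac12,\
y+w+\tfrac t2,\ \tfrac12\right),\\
\alpha_0=1-\theta_1-\theta_2,\qquad
\alpha_i=\theta_i-\theta_{i+1}\ \ (1\le i\le4),\qquad
\alpha_5=\theta_4+\theta_5.
\end{gather*}
The first line of \eqref{H} is
$$
(u_1^2-u_5^2)(u_2^2-u_0^2)+(u_3^2-u_5^2)(u_4^2-u_2^2)
\equiv\sum_{j=1}^5(-1)^ju_{j-1}^2u_j^2.
$$
The other two lines are
\begin{align*}
&\theta_1tx-\theta_2(2xy+tx-y)+\theta_3(2yz+tz-y)\\
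&\quad-\theta_4\bigl((2z-1)(y+w)+tz\bigr)+\theta_5(y+w)
\equiv-2\sum_{j=1}^5(-1)^j\theta_ju_{j-1}u_j.
\end{align*}
Therefore
\begin{equation}\label{K}
tH\equiv K:=\sum_{j=1}^5(-1)^jm_j^2,\qquad m_j:=u_{j-1}u_j-\theta_j.
\end{equation}
Since $dx\wedge dy+dz\wedge dw=du_1\wedge d(u_2-u_0)+du_3\wedge d(u_4-u_2)$
and $du_5=0$, we get
\begin{equation}\label{Om}
\Omega=\sum_{j=1}^5\Omega_j,\qquad
\Omega_j:=du_{j-1}\wedge du_j+(-1)^j\,d(m_j^2)\wedge\ell .
\end{equation}

For $1\le i\le4$ put $f_i=u_{i+1}-u_{i-1}$, so that
$(f_1,\dots,f_4)=(y,z-x,w,1-z)$. Let $\lambda_j=-t$ for even $j$ and
$\lambda_j=1/t$ for odd $j$. Omitting whatever is fixed, the table now reads
\begin{equation}\label{gen}
\renewcommand{\arraystretch}{1.2}
\begin{array}{lll}
s_i:&u_i\mapsto u_i+\alpha_i/f_i,
 &\theta_i\leftrightarrow\theta_{i+1}\qquad(1\le i\le4),\\
\pi_2:&u_j\mapsto\lambda_ju_{5-j}\ \ (0\le j\le5),\quad
 &\theta_j\mapsto\frac12-\theta_{6-j}\ \ (1\le j\le5),\\
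\pi_3:&u_j\mapsto-u_j\ \ (0\le j\le4),&\theta_5\mapsto-\theta_5,\\
\pi_4:&u_0\mapsto-u_0,&\theta_1\mapsto1-\theta_1,
\end{array}
\end{equation}
while $s_0$ adds $\alpha_0/(u_2+u_0)$ to $u_1$ and $s_5$ subtracts
$\alpha_5/(u_3+u_5)$ from $u_4$. In particular
\begin{equation}\label{rest}
\pi_4=\pi_2\pi_3\pi_2,\quad \pi_1=\pi_3\pi_4,\quad
s_0=\pi_4s_1\pi_4,\quad s_5=\pi_3s_4\pi_3.
\end{equation}

\medskip\noindent{\it Step 2: invariance of $\Omega$.}
By \eqref{rest} it suffices to treat $s_1,\dots,s_4$, $\pi_3$ and $\pi_2$.

The reflection $s_i$ affects only
$$
\Omega_i+\Omega_{i+1}=du_i\wedge df_i-(-1)^i\,d(m_{i+1}^2-m_i^2)\wedge\ell .
$$
It exchanges $u_i$ and $\tilde u_i=u_i+\alpha_i/f_i$. These differ by a
function of $f_i$, so $du_i\wedge df_i$ is fixed. Moreover
$m_{i+1}-m_i=f_i\tilde u_i$, whence
$$
m_{i+1}^2-m_i^2
=f_i(u_{i+1}+u_{i-1})\,u_i\tilde u_i-(\theta_i+\theta_{i+1})\,f_i\tilde u_i .
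$$
The first term is fixed by $s_i$, and the second changes by a constant, because
$f_i\tilde u_i-f_iu_i=\alpha_i$. Hence $s_i$ fixes $\Omega$.

The sign change $\pi_3$ fixes $m_1,\dots,m_4$ and sends $m_5$ to $-m_5$. So it
fixes every $\Omega_j$.

The reversal $\pi_2$ sends $\Omega_j$ to $\Omega_k$, where $k=6-j$. Indeed,
$\lambda_{j-1}\lambda_j=-1$ and $d\log\lambda_j=(-1)^j\ell$. Thus
$\pi_2(m_j)=-m_k-\frac12$, and
\begin{align*}
\pi_2(du_{j-1}\wedge du_j)&=du_{k-1}\wedge du_k-(-1)^j\,dm_k\wedge\ell,\\
\pi_2\bigl((-1)^jd(m_j^2)\wedge\ell\bigr)
 &=(-1)^kd(m_k^2)\wedge\ell+(-1)^j\,dm_k\wedge\ell .
\end{align*}
The two right-hand sides add up to $\Omega_k$. All ten maps are therefore
B\"acklund transformations.

\medskip\noindent{\it Step 3: the group.}
The maps \eqref{gen} are involutions, and $\pi_3,\pi_4$ commute and are
exchanged by $\pi_2$. So the $\pi_i$ generate a copy of $\Pi$. Formulas
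\eqref{gen} also show that $\pi_3$ commutes with $s_1,s_2,s_3$ and $\pi_4$ with
$s_2,s_3,s_4$. Since $\pi_2(\alpha_i/f_i)=\lambda_i\alpha_{5-i}/f_{5-i}$, we
have $\pi_2s_i=s_{5-i}\pi_2$ for $1\le i\le4$. With \eqref{rest}, this says that
conjugation by $\Pi$ permutes $s_0,\dots,s_5$ as $\Pi$ permutes the vertices.

Any two vertices can be moved by $\Pi$ onto $\{0,1\}$ or into $\{1,2,3,4\}$.
The maps $s_0,s_1$ commute, since each adds to $u_1$ a quantity fixed by the
other. Non-adjacent $s_i,s_j$ with $1\le i,j\le4$ commute, since neither
involves anything that the other moves. For the braid relation we use the
rank two computation of \cite[\S2.2]{NY2}. With
$(f,g,a,b)=(f_i,f_{i+1},\alpha_i,\alpha_{i+1})$ we have
\begin{align*}
s_i(f,g,a,b)&=(f,\ g-a/f,\ -a,\ a+b),\\
s_{i+1}(f,g,a,b)&=(f+b/g,\ g,\ a+b,\ -b),
\end{align*}
and hence
$$
s_is_{i+1}(f)=\frac{f(fg+b)}{fg-a},\qquad
s_{i+1}s_i(g)=\frac{g(fg-a)}{fg+b}.
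$$
The numerator and denominator of the first fraction are fixed by $s_{i+1}$, and
those of the second by $s_i$. So $s_is_{i+1}s_i$ and $s_{i+1}s_is_{i+1}$ agree
on $f$ and $g$. They also agree on the $\theta_j$ and fix $u_j$ for
$j\ne i,i+1$. Hence they are equal.

We have obtained an action of $W(D_5^{(1)})\rtimes\Pi$, and it is faithful
already on the parameters. Indeed, for $\theta\in\mathbb R^5$ the $s_i$ are the
reflections in the walls of the alcove $\alpha_0,\dots,\alpha_5>0$. An affine
Weyl group permutes its alcoves simply transitively \cite[Chapter 4]{Hu},
whereas $\Pi$ preserves this alcove and permutes its walls faithfully. \qed

\begin{Remark}
The same proof works with $5$ replaced by any odd $n\ge5$. It shows that the
form $\Omega_1+\dots+\Omega_n$, with $u_0=t/2$ and $u_n=1/2$, has extended
affine Weyl group symmetry of type $D_n^{(1)}$.
\end{Remark}

\section{Proof of Theorems \ref{hol} and \ref{conf}}

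We begin with Theorem \ref{hol}. Put $\Bbbk=\mathbb C(t)$, and call an element of
$\Bbbk[x,y,z,w]=\Bbbk[u_1,\dots,u_4]$ {\it $i$-regular} if it is a polynomial
over $\Bbbk$ in the chart $r_i$. To each chart we attach the following data:
$$
\begin{array}{|c|cccccc|}\hline
i&0&1&2&3&4&5\\ \hline
g&x&x&y&z&w&w\\
u&u_1&u_1&u_2&u_3&u_4&u_4\\
f_i&u_2+u_0&u_2-u_0&u_3-u_1&u_4-u_2&u_5-u_3&-u_5-u_3\\ \hline
\end{array}
$$
Let $S$ be the polynomial ring over $\Bbbk$ in those of $u_1,\dots,u_4$ that
differ from $u$.

\begin{Lemma}\label{reg}
{\rm(a)} If an $i$-regular element of $S[u]$ has degree $n$ in $u$, then
$f_i^{\lceil n/2\rceil}$ divides its leading coefficient.

{\rm(b)} For $a,b,c\in S$, the polynomial $au^2+bu+c$ is $i$-regular if and only
if $f_i$ divides both $a$ and $b-\alpha_ia/f_i$.
\end{Lemma}

\begin{proof}
As $u-g\in S$, we may replace $u$ by $g$ in both statements. Write $f=f_i$. Up
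to sign and order, the coordinates of $r_i$ are $\xi=1/g$,
$\eta=g(gf+\alpha_i)$ and two elements $p,q$ with $S=\Bbbk[f,p,q]$. Give
$g,f,p,q$ the weights $1,-1,0,0$. The new coordinates are homogeneous, so
regularity can be tested on each homogeneous component. Components of weight
$\le0$ are regular, since $gf=\xi\eta-\alpha_i$ and $f=\xi\cdot gf$. A component
of weight $e>0$ is $g^eP(gf)=\xi^{-e}P(\xi\eta-\alpha_i)$ for a polynomial $P$
over $\Bbbk[p,q]$. It is regular exactly when $(gf+\alpha_i)^e$ divides $P(gf)$.
The cases $e=2,1$ give (b). If $g^nf^r$ with $r<n$ occurs in the leading term,
then $r=\deg P\ge e=n-r$ for its component, which gives (a).
\end{proof}

The charts $r_1,\dots,r_5$ preserve $dx\wedge dy+dz\wedge dw$, and $r_0$ adds
$dx\wedge dt$ to it. So a Hamiltonian $H'$ satisfies $(A2)$ if and only if $H'$
is $i$-regular for $1\le i\le5$ and $H'-x$ is $0$-regular.

By (b), the product of $uf_i+\alpha_i$ and a polynomial of degree one in $u$ is
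$i$-regular. The part of $K$ that contains $u$ is a difference of two squares,
and subtracting $tx$ from $K$ amounts to replacing $m_1$ by $m_1+1$. Hence
$(A2)$ for $H$ follows from
\begin{gather*}
m_{i+1}-m_i=u_if_i+\alpha_i\quad(1\le i\le4),\\
m_2+(m_1+1)=u_1f_0+\alpha_0,\qquad -(m_4+m_5)=u_4f_5+\alpha_5.
\end{gather*}

Now let $H'$ satisfy $(A1)$ and $(A2)$. Then $G=H'-H$ has degree at most $6$ and
is $i$-regular for every $i$. We must show that $G\in\Bbbk$. If $G$ has degree $n$
in $u_1$, then (a) for $i=0,1$ gives $n+2\lceil n/2\rceil\le6$, so $n\le2$. By (b),
$$
G=f_0f_1A\,u_1^2+\{(\alpha_0f_1+\alpha_1f_0)A+f_0f_1B\}\,u_1+C,
$$
with $A,B,C\in\Bbbk[u_2,u_3,u_4]$, $\deg A\le2$ and $\deg B\le3$.

We first show that $A,B\in\Bbbk$. Let $R\subset\Bbbk[z,w]$ be the ring of elements
that are regular for $i=3,4,5$. These three charts leave $x,y$ alone, so
$G\in R[x,y]$, and division by $f_0f_1=y(y+t)$ gives $A,B\in R[y]$. By (a), a
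nonconstant element of $R$ involves $w$, and its leading coefficient in $w$ is
divisible by $z(z-1)$. Consequently
$$
A\in\Bbbk[u_2],\qquad B=\beta\,(u_3^2-u_5^2)(u_4-u_2)+B_1(u_2)+B_2(u_3)
\quad(\beta\in\Bbbk).
$$
Suppose $G$ has degree $n\ge3$ in $u_2$. Its leading coefficient is then
$(u_3-u_1)^2L$ by (a). Here $L$ is the coefficient of $u_1^2u_2^n$, so it is a
nonzero element of $\Bbbk$. Thus $u_1u_2^nu_3$ occurs in $G$, which the forms of
$A$ and $B$ forbid. So $G$ has degree at most $2$ in $u_2$. It follows that
$A\in\Bbbk$ and that $B$ is free of $u_2$. By (a) for $i=3$ and then $i=4$, $B$ is
also free of $u_3$ and $u_4$.

Next consider $F=G-AK$, which is regular for $1\le i\le5$ and has degree at most
$2$ in $u_2$. Since $m_2^2-m_1^2=(u_1f_1+\alpha_1)(u_1f_0+\alpha_0-1)$, the part
of $F$ that contains $u_1$ is $bu_1$, where
$$
b=f_1(A+Bf_0)=b_2u_2^2+b_1u_2+b_0\qquad(b_j\in\Bbbk).
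$$
By (b) for $i=2$, the coefficients of $u_2^2$ and $u_2$ in $F$ must be
$b_2(u_1-u_3)$ and $b_1(u_1-u_3)-\alpha_2b_2$. So no monomial of $F$ is divisible
by $u_2u_3^2$, and (a) for $i=3$ shows that $F$ has degree at most $1$ in $u_3$.
By (a) for $i=4,5$, $F$ is then free of $u_4$. Applying (a) for $i=3,2,1$ in turn,
it is free of $u_3,u_2,u_1$. Hence $b=0$, so $A=0$ and $G=F\in\Bbbk$. \qed

\medskip
We end with Theorem \ref{conf}, where we follow \cite{S2}. In the new variables
$$
\Omega=dX\wedge dY+dZ\wedge dW+d(tH+XY+ZW)\wedge dT/T.
$$
The right-hand side of \eqref{H} becomes a polynomial in $\varepsilon$ with
constant term
\begin{align*}
&X^2Y(Y-1)+Z^2W(W+2Y-1)-2(A_2+A_3+A_4)XY+TY-A_1X\\
&\qquad-2A_4ZW+TW-A_3Z+2A_3YZ.
\end{align*}
Adding $XY+ZW$ gives \eqref{HB}. On $X,Y,Z,W,T,\varepsilon$ the five
transformations act by
\begin{align*}
s_0&:\ X\mapsto X+\tfrac{A_0}{Y-1},\qquad s_1:\ X\mapsto X+\tfrac{A_1}{Y},\\
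s_2&:\ (Y,W)\mapsto\left(Y-\tfrac{A_2}{X-Z},\ W+\tfrac{A_2}{X-Z}\right),\\
s_3&:\ (Z,T,\varepsilon)\mapsto\left(Z+\tfrac{A_3}{W},\ T(1+\varepsilon A_3),\
 \tfrac{\varepsilon}{1+\varepsilon A_3}\right),\\
s_4s_5&:\ (W,T,\varepsilon)\mapsto
 \left(W-\tfrac{2A_4}{Z}+\tfrac{T}{Z(Z+\varepsilon T)},\ -T,\ -\varepsilon\right).
\end{align*}
Each restricts to a birational map of the hyperplane $\varepsilon=0$. So the
invariance of $\Omega$ and all relations among them pass to the limit. The
involution $s_4s_5$ commutes with $s_0,s_1,s_2$, and $s_3s_4s_5$ is a $4$-cycle in
$\langle s_3,s_4,s_5\rangle\cong\mathfrak S_4$. Together with the relations among
$s_0,\dots,s_3$, these are the Coxeter relations of type $B_4^{(1)}$. On
$A_0,\dots,A_4$ the five maps are the standard simple reflections of this Coxeter
group, so the limiting action is faithful. \qed

\end{document}
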